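\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,times}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathrm{Q}}
\newcommand{\J}{\mathtt{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Sing}{\mathtt{Sing}}
\newcommand{\Cone}{\mathrm{Cone}}
\newcommand{\area}{\mathrm{area}}

\title{Strebel differentials from perfect matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bocklandt showed that a consistent dimer model with a nondegenerate stability condition determines a Strebel differential on the mirror surface. Its vertical trajectories are the arrows and its horizontal trajectories are the bands of the stable matrix factorizations. We give an elementary proof of this theorem. The differential is written down on a subset of the product of a tropical curve and the dimer graph, and a count of trivalent vertices shows that this subset is the mirror surface. The matrix factorizations are read off from one exact sequence. No tilting bundles, $A_\infty$-structures or classification results are needed.
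\end{abstract}

\maketitle

\section{Introduction}

A dimer model on a torus produces two rather different objects. One is a noncommutative Landau--Ginzburg model, made of the Jacobi algebra $\J$ and a central element $\ell$. The other is a punctured surface $\dot S$, obtained by regluing the polygons of the dimer \cite{FHKV}. For consistent dimers the two are mirror to each other \cite{BoMirror}, so that curves on $\dot S$ give matrix factorizations of $\ell$.

The main theorem of Bocklandt's paper \cite[\S 8.2]{Bo} matches two ways of putting these objects into families. A stability condition gives a moduli space of representations of $\J$, and hence a family of matrix factorizations lying over a tropical curve. A Strebel differential fills $\dot S$ with closed curves. The theorem says that there is a unique differential for which the two families agree.

The proof in \cite{Bo}, which is the only one we know, rests on two deep results. To map $\dot S$ onto the tropical curve it needs certain subgraphs of that curve to be trees. This is deduced by toric cohomology from the tilting bundles of Ishii and Ueda \cite{IUMcKay}. To identify the matrix factorizations it passes through the mirror equivalence and the classification of objects in Fukaya categories by Haiden, Katzarkov and Kontsevich \cite{HKK}.

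We replace both steps by direct arguments. The subgraphs are trees because a cycle would cost more trivalent vertices than the area of the matching polygon allows. The matrix factorization of a representation is found by restricting the representation to each polygon of the dimer and gluing the results. From the theory of dimers we use only the description of the boundary matchings and the standard resolution, together with the toric description of the moduli space that is needed to state the theorem. No result of \cite{Bo} is used, and the nondegenerate case, which is treated there in a remark, is included.

Several ideas come from earlier work. The lines and trees in the tropical curve, the band factorizations and the formula for their decorations are due to Bocklandt \cite{Bo}. For generic stability conditions, our graphs $G_p$ and $G_e$ are the boundaries of the fundamental hexagons of Ishii and Ueda \cite{IUModuli} and the meandering walks of Craw, Heuberger and Tapia Amador \cite{CHT}. Lemma \ref{area} is a variant of a count by Gulotta \cite[Theorem 3.1]{Gu}, proved with a local intersection formula like that of Goncharov and Kenyon \cite{GK}. Placing a flat surface in the product of its two leaf spaces follows Guirardel \cite{Gui}, and a general uniqueness theorem for pairs of foliations can be found in \cite{DGT}. Related viewpoints are offered by the cellular resolutions of \cite{CQ}, the Floer theory of \cite{CHL} and the tropical spectral data of \cite{Ge}.

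Section \ref{secdimers} collects what we need about dimers and bands, and section \ref{secmoduli} states the theorem. The trees are the subject of section \ref{sectrees}. We construct the differential in section \ref{secA} and compute the matrix factorizations in section \ref{secB}. Section \ref{secexample} contains an example.

\section{Dimers}\label{secdimers}

\subsection{The graph and the mirror surface}
Throughout, $\Q$ is a zigzag consistent dimer on a torus. So $\Q$ is a quiver that cuts an oriented torus into polygons bounded by oriented cycles $c\in \Q_2=\Q_2^+\sqcup \Q_2^-$, and in the universal cover the zig and zag rays of an arrow share only that arrow. In a path $a_1\dots a_m$ we have $t(a_i)=h(a_{i+1})$. The length of a cycle $c$ is written $|c|$.

Let $G$ be the dual bipartite graph. Its nodes are the cycles $c\in\Q_2$ and its edges are the arrows, which we orient from the positive to the negative node. The torus orders the arrows cyclically around each node. Reversing this order at the negative nodes gives a ribbon graph, whose punctured surface is the \emph{mirror surface} $\dot S$. In other words, we remove the corners of the polygons, flip the negative ones and glue again along the arrows. The arrows become arcs between punctures, and $\dot S$ retracts onto $G$.

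\subsection{Perfect matchings}
A perfect matching $P$ contains exactly one arrow $P(c)$ at each node $c$. We view it as a $1$-chain of $G$. The difference $P'-P$ of two perfect matchings is then a sum of disjoint oriented cycles.

Fix closed paths $x,y$ in $\Q$ that form a basis for the homology of the torus. Let $n(a)\in\Z^2$ count the occurrences of the arrow $a$ in $x$ and $y$, and extend $n$ linearly to chains. On cycles of $G$ it gives the intersection numbers with $x$ and $y$, so it identifies the homology of the torus with $\Z^2$. The \emph{matching polygon} $\Delta$ is the convex hull of the points $n(P)$.

\begin{theorem}[{\cite[\S\S 3.2--3.4]{Gu}, \cite[Proposition 4.4]{IUNote}}]\label{boundary}
The polygon $\Delta$ is two-dimensional and each of its corners carries exactly one perfect matching. If $P_1,\dots,P_m$ are these matchings, listed in the appropriate direction around $\Delta$, then the following holds.
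\begin{enumerate}
\item At each node $c$, the arrows $P_1(c),\dots,P_m(c)$ go once anticlockwise around $c$, possibly with repetitions but omitting none.
\item The cycles of $P_{i+1}-P_i$ all have the same homology class. The perfect matchings on the side from $n(P_i)$ to $n(P_{i+1})$ are obtained by adding any subset of these cycles to $P_i$.
\end{enumerate}
\end{theorem}

\subsection{The Jacobi algebra}
Let $ar_a^\pm$ be the two cycles through $a$. In the Jacobi algebra $\J=\C\Q/\langle r_a^+-r_a^-\rangle$ we write $r_a$ for the common value of $r_a^\pm$. There is a central element $\ell$ such that $\ell v$ equals any cycle of $\Q_2$ read from the vertex $v$.

A \emph{representation} $\rho$ always has dimension vector $(1,\dots,1)$. It assigns a scalar $\rho(p)$ to each path $p$, and we regard it as a right module. Let $[p]\J$ denote a copy of $t(p)\J$ with generator $[p]$, and put
\[
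\partial(a_1\dots a_m)=\sum_i\rho(a_1\dots a_{i-1})\,[a_i]\,a_{i+1}\dots a_m .
\]

\begin{theorem}[\cite{MR,Da,Br,BoCons}]\label{cy}
The algebra $\J$ is noetherian of global dimension $3$, and $\ell$ is not a zero divisor. Each representation $\rho$ has a projective resolution
\[
0\to K_3=\bigoplus_v[\ell v]\J\to K_2=\bigoplus_a[r_a]\J\to K_1=\bigoplus_a[a]\J\to K_0=\bigoplus_v[v]\J\to\rho\to0,
\]
with differentials
\begin{gather*}
[\ell v]\mapsto\sum_{h(a)=v}\rho(a)[r_a]-\sum_{t(a)=v}[r_a]a,\\
[r_a]\mapsto\partial r_a^+-\partial r_a^-,\qquad
[a]\mapsto[h(a)]a-\rho(a)[t(a)].
\end{gather*}
\end{theorem}

This is the Calabi--Yau bimodule resolution tensored with $\rho$. If $p$ is a subpath of a cycle in $\Q_2$ then it divides $\ell$, so left multiplication $p:t(p)\J\to h(p)\J$ is injective.

By Buchweitz \cite{Bu}, taking cokernels identifies the homotopy category of matrix factorizations of $\ell$ with the category $\Sing$ of bounded complexes of finitely generated $\J/\ell$-modules, modulo perfect complexes. We work in $\Sing$. A representation with $\rho(\ell)=0$ defines an object $M_\rho$. A subpath $p$ of a cycle defines the object
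\[
M_p=h(p)\J/p\J,
\]
which is the factorization of $\ell$ into $p$ and the rest of the cycle.

\subsection{Bands}\label{bands}
A \emph{band} is a closed walk $g=(a_1,b_1,\dots,a_l,b_l)$ in $G$ without backtracking. Every noncontractible closed curve on $\dot S$ is homotopic to a unique band. We number the arrows so that the node between $a_i$ and $b_i$ is negative, and write the cycles that $g$ visits as
\[
b_i\,u_i^-\,a_i\,o_i^-\in\Q_2^-,\qquad b_i\,u_i^+\,a_{i+1}\,o_i^+\in\Q_2^+ .
\]
The paths $u_i^\pm$ run along one side of $g$ and the paths $o_i^\pm$ along the other. Some of them may be trivial.

Both $u_i^-a_io_i^-$ and $u_i^+a_{i+1}o_i^+$ equal $r_{b_i}$. For scalars $\lambda_i\in\C^*$ there is therefore a map
\[
\phi:\bigoplus_i M_{a_io_i^-}\longrightarrow\bigoplus_i M_{u_i^+a_{i+1}}
\]
that sends summand $i$ to summand $i-1$ by left multiplication with $u_{i-1}^+$, and to summand $i$ by left multiplication with $\lambda_iu_i^-$. Rescaling the summands shows that only the product $\lambda=\prod\lambda_i$ matters. The \emph{band factorization} with decoration $\lambda$ is
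\[
M(g,\lambda)=\Cone\,\phi .
\]
Up to a shift and the convention for $\lambda$, this is the definition in \cite[\S 5.3]{Bo}.

Let $H\subset G$ be a subgraph without univalent nodes. Its \emph{boundary bands} are the bands in $H$ for which no $u_i^\pm$ contains an arrow of $H$. They trace the boundary of a neighborhood of $H$ in the torus. If $H$ is a disjoint union of cycles, they are these cycles, each with its two orientations.

\section{Moduli spaces}\label{secmoduli}

\subsection{The tropical curve}
A weight function $W:\Q_1\to\R$ and a point $\xi\in\R^2$ give a linear function $w_\xi=W+\langle\xi,n\rangle$ on chains. Set
\[
f_W(\xi)=\min_P w_\xi(P),
\]
where $P$ runs over the perfect matchings. The corner locus $\Gamma$ of $f_W$ is a tropical curve. It has vertices and edges, which we call its \emph{cells}, and it divides the plane into \emph{regions}. The unbounded edges are called \emph{legs}. The weight is \emph{nondegenerate} if outside $\Gamma$ the minimum is attained only once. Each region then has its own \emph{stable matching}.

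For a cell $\sigma$, consider the stable matchings of the adjacent regions. We write
\begin{itemize}
\item $Z_\sigma$ for their union,
\item $G_\sigma\subset G$ for the graph formed by the arrows that are in some but not all of them,
\item $\Delta_\sigma$ for the convex hull of their lattice points.
\end{itemize}
For an edge $e$, the set $\Delta_e$ is a segment normal to $e$, whose lattice length we call $k_e$. For a vertex $p$, the set $\Delta_p$ is a polygon with one corner for each adjacent region, and these polygons tile $\Delta$.

The \emph{spider graph} $\Lambda$ is obtained from $\Gamma$ by replacing each edge $e$ with $k_e$ parallel copies. Their weight is the affine length of $e$, for which primitive integer vectors have length $1$. The vertex $p$ is assigned a genus, namely the number of interior lattice points of $\Delta_p$.

\subsection{Representations}
Let $W$ be integral and put $\theta(v)=\sum_{h(a)=v}W_a-\sum_{t(a)=v}W_a$. A representation is \emph{toric} if it is a limit of representations without zero arrows. The moduli space $\cM_\theta$ of $\theta$-semistable toric representations is, up to normalization, the toric variety of the polyhedron $\{(\xi,z)\mid f_W(\xi)+z\ge0\}$ \cite{BoABC}. Its one- and zero-dimensional torus orbits $\cO_\sigma$ thus correspond to the edges and vertices $\sigma$ of $\Gamma$.

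Concretely, a monomial in the arrows that is semi-invariant of weight $r\theta$ corresponds to a rational point $(\xi,z)$ of the polyhedron, and it contains $r(w_\xi(P)+z)$ arrows of each perfect matching $P$. It is nonzero on $\cO_\sigma$ when its point lies on the closed face above $\sigma$. For nondegenerate $W$ this means that it contains no arrow of $Z_\sigma$. Hence the toric representations whose set of zero arrows is $Z_\sigma$ are semistable and lie over $\cO_\sigma$. By the torus action they represent all its points. We write $\rho\in\cO_\sigma$ for these representatives. At a stable point there is no other choice, up to isomorphism.

The weight is \emph{generic} if all semistable toric representations are stable. Generic weights are nondegenerate. Indeed, if $P\neq P'$ were minimal on the same region, then $P'-P$ would be null-homologous and would disconnect the torus. The semistable representations vanishing exactly on $P\cup P'$ would then be decomposable.

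Dividing by the compact torus maps each $\cO_\sigma$ onto $\sigma$. As in \cite{Bo}, the moduli space of matrix factorizations is the fibered product $\cM^{mf}_\theta=(\bigcup_\sigma\cO_\sigma)\times_\Gamma\Lambda$. It has a projection $\pi':\cM^{mf}_\theta\to\Lambda$.

\subsection{The theorem}
By a Strebel (or Jenkins--Strebel) differential we mean a holomorphic quadratic differential on $\dot S$, with double poles at the punctures, whose regular horizontal trajectories are closed. These trajectories sweep out finitely many maximal cylinders. The horizontal leaf space is a spider graph. It has an edge for each cylinder, weighted by its width, and a vertex for each component of the critical graph, labelled by the genus of a neighborhood. Changing the sign of the differential exchanges the words horizontal and vertical.

\begin{theorem}[Bocklandt]\label{main}
Let $W:\Q_1\to\Z$ be nondegenerate and let $B:\Q_1\to\R_{>0}$. Up to isotopy, $\dot S$ carries a unique complex structure and Strebel differential $\Phi$ with the following two properties.
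\begin{enumerate}
\item The surface is tiled by vertical strips, one for each arrow $a$, with middle trajectory $a$ and width $B_a$.
\item The horizontal cylinders correspond bijectively to the pairs $(e,C)$, where $e$ is an edge of $\Gamma$ and $C$ is a cycle of $G_e$. The trajectories of this cylinder are homotopic to $C$, and its width is the affine length of $e$.
\end{enumerate}
Furthermore:
\begin{enumerate}\setcounter{enumi}{2}
\item The horizontal leaf space is the spider graph $\Lambda$. Under the projection $\pi:\dot S\to\Lambda$, the leaves above any point of a cell $\sigma$ form a homotopic copy of $G_\sigma$.
\item For $\rho\in\cO_\sigma$ we have
\[
M_\rho\cong\bigoplus_g M(g,\lambda_g),\qquad \lambda_g=(-1)^l\prod_{i=1}^l\frac{\rho(u_i^+)}{\rho(u_i^-)},
\]
where $g$ runs over the boundary bands of $G_\sigma$.
\end{enumerate}
\end{theorem}

In particular, for $\rho$ in a one-dimensional orbit $\cO_e$, the summands of $M_\rho$ are the bands of the $k_e$ cylinders above $e$, each with both orientations. So in the diagram
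\[
\dot S\stackrel{\pi}{\longrightarrow}\Lambda\stackrel{\pi'}{\longleftarrow}\cM^{mf}_\theta
\]
the leaves $\pi^{-1}\pi'(\rho)$ are the curves that represent the bands of $M_\rho$.

\section{Lines and trees}\label{sectrees}

In this section $W$ is any nondegenerate real weight. For an arrow $a$, let $L_a\subset\Gamma$ be the union of the closed edges $e$ with $a\in G_e$. It separates the regions whose stable matching contains $a$ from the others, so all its vertices have even valence. For a node $c$ put
\[
T_c=\bigcup_{a\in c}L_a .
\]
If we \emph{label} each region by the arrow $P(c)$ of its stable matching, then $T_c$ is the locus where the label changes. It has no univalent vertices, and each of its edges lies on exactly two of the $L_a$ with $a\in c$. Our aim is to show that $T_c$ is a tree.

\begin{lemma}\label{cycles}
For an edge $e$, the graph $G_e$ consists of $k_e$ disjoint cycles $C$, and each $n(C)$ is a nonzero vector normal to $e$. For a vertex $p$, the graph $G_p$ is connected, has no univalent nodes and is not a circle.
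\end{lemma}
\begin{proof}
Let $P,P'$ be the stable matchings on the two sides of $e$, and let $C$ be a cycle of $P'-P$. Both $P+C$ and $P'-C$ are perfect matchings, so $w_\xi(C)=0$ along $e$. By nondegeneracy $w_\xi(C)>0$ on the region of $P$. The gradient $n(C)$ is therefore normal to $e$ and points into that region. It is primitive because $C$ is a simple closed curve on the torus. So all the cycles have the same class, and there are $k_e$ of them.

The graph $G_p$ is the union of the $G_e$ for the edges $e$ at $p$. These edges are not all parallel. Cycles coming from nonparallel edges have nonzero intersection number, so they are distinct and they meet.
\end{proof}

\begin{lemma}\label{area}
Let $P_1,\dots,P_m$ be perfect matchings whose lattice points are the corners of a convex polygon $\Delta'$, in cyclic order. Let $d_c$ be the number of different arrows among $P_1(c),\dots,P_m(c)$.
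\begin{enumerate}
\item There is a node with $d_c\ge3$.
\item If at every node $c$ these arrows go at most once anticlockwise around $c$, then
\[
\sum_c\max(d_c-2,0)=4\,\area(\Delta').
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Take three perfect matchings $P,P',P''$. If $P(c),P'(c),P''(c)$ are distinct, set $\epsilon_c=1$ when they are in anticlockwise order and $\epsilon_c=-1$ otherwise. At all other nodes set $\epsilon_c=0$.

The multicurves $P'-P$ and $P''-P$ meet in whole cycles and in segments, which they traverse in the same direction. The ends of the segments are the nodes with $\epsilon_c\ne0$, and at such an end the shared arrow is $P(c)$. The curves cross along a segment precisely when its two ends have the same sign, and this is then the sign of the crossing. So $\sum_c\epsilon_c$ is twice their intersection number. Its absolute value is thus four times the area of the triangle $n(P),n(P'),n(P'')$. This proves (1).

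For (2), add up this identity over the triples $P_1,P_i,P_{i+1}$ with $1<i<m$. No sign is negative, and at the node $c$ exactly $\max(d_c-2,0)$ of the triples have three distinct arrows.
\end{proof}

The unbounded regions belong to stable matchings on the boundary of $\Delta$, and they occur in the order of their lattice points. We orient the plane so that the anticlockwise order is the direction used in theorem \ref{boundary}.

\begin{lemma}\label{legs}
The graph $T_c$ has $|c|$ legs and they all lie in one component. The labels between them are the arrows of $c$, in anticlockwise order.
\end{lemma}
\begin{proof}
Consider a stable matching on the side from $n(P_i)$ to $n(P_{i+1})$, and a point $\xi$ of its region. By theorem \ref{boundary}(2), the matching is $P_i$ plus those cycles of $P_{i+1}-P_i$ on which $w_\xi$ is negative. These cycles have the same value of $n$, so the subsets that occur are nested. The label therefore passes from $P_i(c)$ to $P_{i+1}(c)$ in at most one step. Now theorem \ref{boundary}(1) gives the claims about the number of legs and the labels.

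Two consecutive legs of $T_c$ are the only legs of some $L_a$. All vertices of $L_a$ have even valence, so these two legs lie in the same component.
\end{proof}

\begin{proposition}\label{tree}
Each $T_c$ is a tree.
\end{proposition}
\begin{proof}
It suffices to show that $T_c$ has no cycle. Every component then contains a leg, so $T_c$ is connected by lemma \ref{legs}.

\emph{Step 1: we may assume that the $W_a$ are linearly independent over $\mathbb Q$.} Such weights are dense and nondegenerate. Suppose that $T_c$ has a cycle. Its complement then has a bounded component $U$, say with label $a$. The function
\[
\psi(\xi)=\min_{P\not\ni a}w_\xi(P)-\min_{P\ni a}w_\xi(P)
\]
is positive on the regions with label $a$ and negative on the others. So $\psi\le0$ on $\partial U$, and $\psi(\xi_0)=2\delta>0$ for some $\xi_0\in U$. Increase $W_a$ by $\delta$, which lowers $\psi$ by $\delta$, and then move to an independent weight close by. The new $\psi$ is positive at $\xi_0$ and negative on $\partial U$. Hence the new $T_c$ also has a bounded complementary component, and so a cycle.

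\emph{Step 2: each vertex $p$ of $\Gamma$ is trivalent, and it is trivalent in at most two of the $T_c$.} Let $P_1,\dots,P_m$ be the stable matchings around $p$, and let $C$ be a cycle in $G_p$. The chains $P_1+\dots+P_m\pm C$ have nonnegative coefficients that add up to $m$ at each node. By K\"onig's theorem each is a sum of $m$ perfect matchings. Since the $P_i$ are minimal at $p$, we get $w_p(C)=0$.

So $W=-\langle p,n\rangle$ on $H_1(G_p,\Z)$. As $W$ is injective on integral chains, $n$ is injective on this group, and the first Betti number of $G_p$ is at most $2$. In particular $G_p$ has at most two trivalent nodes.

The $P_i-P_1$ are distinct elements of $H_1(G_p,\Z/2)$, so $m\le4$. If $m=4$, they add up to zero, and at each node the four arrows coincide in pairs. This contradicts lemma \ref{area}(1), so $m=3$. Finally, $p$ is trivalent in $T_c$ exactly when $c$ is trivalent in $G_p$.

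\emph{Step 3: counting.} Each $\Delta_p$ has area at least $\frac12$. By step 2, the graphs $T_c$ together have at most $4\,\area(\Delta)$ trivalent vertices. By theorem \ref{boundary}(1) and lemma \ref{area}(2), this bound equals $\sum_c(|c|-2)$.

On the other hand, let $\beta_c$ be the first Betti number of the component of $T_c$ that contains the $|c|$ legs. This component has $|c|-2+2\beta_c$ trivalent vertices. Hence every $\beta_c$ is zero, and the remaining components have no trivalent vertices. So each $T_c$ is the disjoint union of a tree and some circles.

\emph{Step 4: there are no circles.} Suppose that $O$ is a circle in some $T_c$, and let $H$ be the set of arrows $a$ with $O\subset L_a$. At any node $c$ with $O\subset T_c$, the circle is a whole component. The label is then constant on each of its two sides, so exactly two arrows of $c$ are in $H$. This applies to both ends of each arrow of $H$, so $H$ is a nonempty union of cycles.

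Let $C$ be one of them. It is a cycle of $G_e$ for every edge $e$ of $O$. By lemma \ref{cycles}, all edges of the closed polygon $O$ are normal to the same nonzero vector $n(C)$. This is impossible.
\end{proof}

It follows that $T_c$ cuts the plane into $|c|$ pieces, one for each arrow $a\in c$. The piece of $a$ is bounded by $L_a$, which is therefore a properly embedded line. Around any vertex of $T_c$ the adjacent pieces are distinct and occur in the same cyclic order as at infinity. So lemma \ref{area}(2) applies to the stable matchings around each vertex of $\Gamma$.

\section{The A-model: the differential}\label{secA}

We now prove parts (1)--(3) of theorem \ref{main}.

\subsection{Construction}
Consider the space
\[
X=\bigcup_{a\in\Q_1}L_a\times a\ \subset\ \Gamma\times G .
\]
Its fiber over a point of a cell $\sigma$ is $G_\sigma$, and its fiber over a node $c$ is $T_c$.

Cut $X$ along the middle line of each strip $L_a\times a$. The piece at $c$ is the tree $T_c$ with a collar attached along each $L_a$, so it is homeomorphic to a closed neighborhood of $T_c$ in the plane. This is a polygon without corners, whose sides are the arrows of $c$ in anticlockwise order. The two polygons that contain $a$ are glued by the identity of $L_a$, and in the plane both lie on the same side of their copy of this line. So the gluing respects orientations once the negative polygons are flipped. This identifies $X$ with $\dot S$, in such a way that the middle lines are the arrows and $X\to G$ is the retraction up to homotopy.

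Let $s$ be the affine arc length on $L_a$, oriented so that the piece labelled $a$ is on the left. Parametrize the edge $a$ of $G$ by $t\in[0,B_a]$. On $L_a\times a$ we put
\[
z=s+it,\qquad \Phi=-dz^2 .
\]
Along an edge of $T_c$ two strips are glued with opposite directions of $s$. They meet either both at $t=0$ or both at their maximal $t$. The transition maps thus have the form $z\mapsto-z+\mathrm{const}$.

If $p$ has valence $d$ in $T_c$, or equivalently $c$ has valence $d$ in $G_p$, then the angle at $(p,c)$ is $d\pi$. This gives a zero of order $d-2$. We have obtained a complex structure and a holomorphic quadratic differential on $\dot S$. Its vertical trajectories run parallel to the arrows, so (1) holds.

The horizontal leaves are the components of the fibers of $X\to\Gamma$. Above an open edge $e$ lies $e\times G_e$. By lemma \ref{cycles} it consists of $k_e$ cylinders, whose width is the affine length of $e$. The cylinders above the legs are half-infinite and give double poles at the punctures.

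Above a vertex $p$ lies the graph $G_p$. It is connected and not a circle, so each cycle in it passes through a zero. Hence the cylinders are maximal and (2) holds. Moreover, the leaf space is $\Lambda$ as a weighted graph.

It remains to compare the genera. By lemma \ref{area}(2), a neighborhood of the leaf $G_p$ has Euler characteristic
\[
\sum_{c\in G_p}\Bigl(1-\frac{d_c}2\Bigr)=-2\,\area(\Delta_p).
\]
It has $\sum_{e\ni p}k_e$ boundary circles, which is the number of boundary lattice points of $\Delta_p$. By Pick's formula its genus is the number of interior lattice points. This proves (3).

\subsection{Uniqueness}
We use two consequences of the Gauss--Bonnet formula for the flat metric of a holomorphic quadratic differential.

First, homotopic closed trajectories bound an annulus without zeros. The cylinders of $\Phi$ have a zero on each finite end, so no cycle $C$ occurs in two different pairs $(e,C)$.

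Second, a horizontal and a vertical segment cannot bound a disk. Let $\Phi'$ be any differential satisfying (1) and (2). Its horizontal trajectories cannot enter and leave a polygon through the same arrow. Those in the cylinder $(e,C)$ therefore cross the arrows along a band homotopic to $C$, which must be $C$ itself. So the strips and cylinders cut each other into rectangles, one for each triple $(e,C,a)$ with $a\in C$. The sides of this rectangle are $B_a$ and the affine length of $e$. Around each cylinder the rectangles follow the order of $C$.

Their order along each strip is also forced. Take two cylinders that cross $a$, and follow them until their cycles separate. There they enter a polygon through the same side and leave it through different sides. Since they are disjoint, the cyclic order of the sides determines their order on the side of entry, and hence on $a$.

So $\Phi'$ and $\Phi$ are made of the same rectangles glued in the same way. The resulting isomorphism preserves every arrow and every polygon, so it is isotopic to the identity. \qed

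\section{The B-model: the matrix factorizations}\label{secB}

In this section $\rho$ is any representation with $\rho(\ell)=0$. Let $G_\rho\subset G$ consist of the arrows with $\rho(a)=\rho(r_a)=0$. If a cycle has just one zero arrow, then none of its arrows is in $G_\rho$. If it has more, then all its zero arrows are in $G_\rho$. So $G_\rho$ has no univalent nodes, and $G_\rho=G_\sigma$ for $\rho\in\cO_\sigma$. Part (4) of theorem \ref{main} is therefore a special case of theorem \ref{decomposition} below.

\subsection{Local modules}
Each vertex, arrow or cycle $\tau$ of $\Q$ gives a way of writing $\ell$ as a cyclic word $(p_1,\dots,p_m)$, namely
\[
(\ell v),\qquad (a,r_a),\qquad (a_1,\dots,a_m).
\]
Let $F_\tau=\bigoplus_i h(p_i)\J$, with generators $\kappa_i$. Let $E_\tau\subset F_\tau$ be generated by the relations
\[
\kappa_ip_i-\rho(p_i)\kappa_{i+1},
\]
and put $I_\tau=F_\tau/E_\tau$.

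At least one letter has $\rho(p_i)=0$. If we start the word just after it, the matrix of relations is triangular with the $p_i$ on the diagonal. It is therefore injective, so $E_\tau\cong\bigoplus_it(p_i)\J$.

Eliminating the generators that follow a nonzero letter gives
\begin{equation}\label{local}
I_\tau\cong\bigoplus_{\rho(p)=0}M_{up}.
\end{equation}
Here $p$ runs over the zero letters, and $u$ is the product of the letters between $p$ and the preceding zero letter. The $\kappa$ in front of $u$ generates $M_{up}$, and the $\kappa$ in front of $p$ becomes $u/\rho(u)$. If there is only one zero letter, then $up$ is a full cycle and $I_\tau$ is a projective $\J/\ell$-module.

For a cycle, the generators $\kappa_i$ are its corners. For an arrow they are its head end and its tail end, and for a vertex the generator is the vertex itself. Define a complex
\[
F:\quad\bigoplus_vF_v\to\bigoplus_aF_a\to\bigoplus_cF_c
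\]
as follows. A vertex is sent to the sum of the head ends at it minus the sum of the tail ends at it. An end is sent to the adjacent positive corner minus the adjacent negative corner.

\begin{proposition}\label{exact}
These maps induce an exact sequence
\[
0\to\bigoplus_{v\in\Q_0}I_v\to\bigoplus_{a\in\Q_1}I_a\to\bigoplus_{c\in\Q_2}I_c\to\rho\to0 .
\]
\end{proposition}
\begin{proof}
The corners and ends at a vertex $v$ are the nodes and edges of the face of $G$ around $v$. So $F$ is the sum over all $v$ of the cellular chain complex of this disk tensored with $v\J$. It is thus a resolution of $K_0$, where each corner at $v$ maps to $[v]$.

Call the relation of $E_v$ $[\ell v]$ and those of $E_a$ $[a]$ and $[r_a]$. Write $[a]^\pm$ for the relation of the letter $a$ in its positive or negative cycle. Then
\[
\bigoplus_vE_v=K_3,\qquad\bigoplus_aE_a=K_1\oplus K_2,\qquad\bigoplus_cE_c=K_1^+\oplus K_1^- ,
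\]
where $K_1^\pm$ are two copies of $K_1$. Telescoping the relations shows that the differential of $F$ acts by
\begin{gather*}
[\ell v]\mapsto\sum_{h(a)=v}\bigl([a]r_a+\rho(a)[r_a]\bigr)-\sum_{t(a)=v}\bigl([r_a]a+\rho(r_a)[a]\bigr),\\
[a]\mapsto[a]^+-[a]^-,\qquad [r_a]\mapsto(\partial r_a^+)^+-(\partial r_a^-)^- .
\end{gather*}
So the $E_\tau$ form a subcomplex $E\subset F$. The elements $[a]$ and $[a]^+-[a]^-$ generate an acyclic subcomplex of $E$, and the quotient is $K_3\to K_2\to K_1$.

By theorem \ref{cy}, $E$ is a resolution of $\ker(K_0\to\rho)$. The map $E\to F$ induces the inclusion of this kernel in $K_0$. Hence $F/E$ is a resolution of $\rho$.
\end{proof}

\subsection{Decomposition into bands}

\begin{theorem}\label{decomposition}
We have $M_\rho\cong\bigoplus_gM(g,\lambda_g)$, where $g$ runs over the boundary bands of $G_\rho$ and $\lambda_g$ is as in theorem \ref{main}.
\end{theorem}
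\begin{proof}
The $I_v$ are projective over $\J/\ell$, so they vanish in $\Sing$. By proposition \ref{exact}, $M_\rho$ is the cone of $\bigoplus I_a\to\bigoplus I_c$, and we may discard the projective summands here too. By \eqref{local}, what remains is
\begin{itemize}
\item in the source, $M_a\oplus M_{r_a}$ for each $a\in G_\rho$, with one summand for each end of $a$;
\item in the target, $M_{ua}$ for each pair of consecutive arrows $b,a$ of $G_\rho$ in a cycle $buao$.
\end{itemize}
The summand $M_{ua}$ receives exactly two maps, both multiplied by the sign of its cycle. One is $u/\rho(u):M_a\to M_{ua}$ and the other is the projection $M_{r_b}\to M_{ua}$. Each summand of the source maps to one summand in a positive cycle and one in a negative cycle.

Following these maps amounts to walking along the boundary bands of $G_\rho$. So the complex splits, with one summand
\[
\bigoplus_i\bigl(M_{a_i}\oplus M_{r_{b_i}}\bigr)\longrightarrow\bigoplus_i\bigl(M_{u_i^-a_i}\oplus M_{u_i^+a_{i+1}}\bigr)
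\]
for each boundary band $g=(a_1,b_1,\dots,a_l,b_l)$.

The component $M_{a_i}\oplus M_{r_{b_i}}\to M_{u_i^-a_i}$ is surjective. We have $r_{b_i}=u_i^-a_io_i^-$, and left multiplication by $u_i^-$ is injective. So the kernel of this component is $M_{a_io_i^-}$, embedded by
\[
q\mapsto\bigl(q,\,-u_i^-q/\rho(u_i^-)\bigr).
\]
The summand of $g$ is therefore quasi-isomorphic to its subcomplex $\bigoplus_iM_{a_io_i^-}\to\bigoplus_iM_{u_i^+a_{i+1}}$. The components of this map are $u_{i-1}^+/\rho(u_{i-1}^+)$ and $-u_i^-/\rho(u_i^-)$. After rescaling the source, it is the map $\phi$ of \S\ref{bands} with $\lambda_i=-\rho(u_{i-1}^+)/\rho(u_i^-)$. The product of these scalars is $\lambda_g$.
\end{proof}

This completes the proof of theorem \ref{main}.

\begin{remark}
The graph $G_\rho$ can be recovered from the object $M_\rho$. The morphisms from $M_a$ to the shifts of $M_\rho$ are computed by the periodic complex $\C\rightleftarrows\C$ with maps $\rho(a)$ and $\rho(r_a)$. This complex has nonzero homology exactly when $a\in G_\rho$.

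Although we did not need the mirror equivalence \cite{BoMirror}, it gives a picture of the last proof. Under it $M_a$ is the arc $a$ and $M_{ua}$ is a diagonal of a polygon. The summand of $g$ runs alternately along arcs and diagonals, and so traces out the curve $g$ on $\dot S$.
\end{remark}

\section{An example}\label{secexample}

The conifold dimer has two vertices, a positive cycle $a_1a_2a_3a_4$ and a negative cycle $a_1a_4a_3a_2$. Its perfect matchings are the four single arrows. Take $x=a_2a_3$ and $y=a_3a_4$, and give $a_3$ weight $w>0$ and the other arrows weight $0$. Then
\[
f_W(\xi)=\min(0,\ \xi_1,\ \xi_1+\xi_2+w,\ \xi_2).
\]
The tropical curve has four legs and one bounded edge $e$. This edge has affine length $w$ and separates the regions of $a_2$ and $a_4$.

Both trees equal $\Gamma$, so $X$ is the double of a neighborhood of $\Gamma$, which is a sphere with four punctures. The differential has four simple zeros and one finite cylinder, with width $w$ and circumference $B_{a_2}+B_{a_4}$.

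A representation $\rho\in\cO_e$ vanishes on $a_2$ and $a_4$, and $\mu=\rho(a_3)/\rho(a_1)$ is a coordinate on the orbit. The boundary bands of $G_e$ are $(a_4,a_2)$ and $(a_2,a_4)$, so
\[
M_\rho\cong\Cone\bigl(M_{a_4a_3}\xrightarrow{\,a_3-\mu a_1\,}M_{a_3a_4}\bigr)\oplus\Cone\bigl(M_{a_2a_1}\xrightarrow{\,a_1-\mu^{-1}a_3\,}M_{a_1a_2}\bigr).
\]
For $w=0$ the weight is nondegenerate but no longer generic. The finite cylinder disappears and the four zeros merge into two double zeros.

\end{document}
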